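\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ok}{\co_K}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Nr}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}

\title[The lifting problem in unbounded degree and rank]{On the lifting problem for universal quadratic forms\\ in unbounded degree and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\subset K$ be totally real number fields. We show that if a totally positive definite quadratic form over $\co_F$ represents all totally positive multiples of $m$ in $\ok$, then the root discriminants satisfy $\rd_K\ll_\varepsilon(m\rd_F^4)^{2+\varepsilon}$. The implied constant is independent of the form, its rank, and both fields. In the other direction, every totally real unramified extension of $F$ has a universal form defined over $F$. Hence the known finiteness theorem for such extensions becomes false, for almost all real quadratic fields $F$, once the degree is allowed to vary.
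\end{abstract}

\maketitle

\section{Introduction}

The sum of four squares represents all totally positive integers over $\Q$, and it keeps this property over $\Q(\sqrt5)$. Siegel \cite{Si} showed that over any other totally real field no number of squares is enough. This is the first instance of the \emph{lifting problem} \cite{KY1}: given a totally real number field $F$, over which totally real extensions $K$ can a quadratic form with coefficients in $\co_F$ be universal?

Kala and Yatsyna \cite[Theorem~2]{KY2} proved that for a fixed $\co_F$-lattice $L$ and fixed $d,m\in\N$, the lattice $L\otimes\ok$ represents all of $m\ok^+$ for only finitely many $K$ of degree $d$. They deduced Kitaoka's conjecture in each fixed degree; the full conjecture has since been settled in \cite{KKOY}. For the lifting problem itself, Kala, Kim, and Lee \cite{KKL} removed the dependence on $L$: only finitely many $K$ of a given degree have a universal form defined over $F$. Both finiteness theorems concern one degree at a time.

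Our main result is a single inequality valid for all lattices, base fields, and degrees. We write $\rd_K=\Delta_K^{1/[K:\Q]}$ for the root discriminant.

\begin{theorem}\label{thm:A}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $F\subset K$ be totally real number fields and $m\in\N$. If there is an $\co_F$-lattice $L$, of any rank, such that $L\otimes\ok$ represents all elements of $m\ok^+$, then
\[
\rd_K\le C_\varepsilon\,(m\rd_F^4)^{2+\varepsilon}.
\]
\end{theorem}

By Hermite's theorem, this contains the two finiteness results above. It also gives finiteness in families of unbounded degree, such as all abelian extensions of $F$ (Corollary~\ref{cor:finite}).

One would like to go further and show that each $F$ has only finitely many extensions with a universal form defined over $F$. This is false.

\begin{theorem}\label{thm:B}
If $K/F$ is an unramified extension of totally real number fields, then some classical quadratic form over $\co_F$ is universal over $K$. In particular, every real quadratic field $F$ with at least eight ramified primes has infinitely many totally real extensions with a universal form defined over $F$.
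\end{theorem}

Thus bounded root discriminant cannot be replaced by finiteness in Theorem~\ref{thm:A}, even for $m=1$. Together, the two theorems solve the lifting problem in Galois towers with bounded ramification indices (Corollary~\ref{cor:tower}). The exponents of $m$ and $\rd_F$ in Theorem~\ref{thm:A} cannot be taken below $1$, but we do not determine their best values. Also, the form in Theorem~\ref{thm:B} depends on $K$, and we do not settle whether one fixed lattice can be universal over infinitely many fields.

Like the argument of \cite{KY2}, the proof of Theorem~\ref{thm:A} starts from the fact that a vector representing $\alpha$ yields integers of size about $\sqrt\alpha$. In unbounded degree there are infinitely many integers of bounded size, so it is not enough to find small generators of $K$. We show instead that if $\ok$ is dense in the Minkowski space at the scale $T$, in a suitable sense, then it is already dense at a scale of about $\rd_F^2\sqrt{mT}$. To remove the rank, we replace the coordinates of the vector by one random linear functional.

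Section~\ref{sec:prel} fixes notation and constructs this functional. Theorem~\ref{thm:B} is obtained in Section~\ref{sec:unram} from the more general Theorem~\ref{thm:different}. Section~\ref{sec:boxes} contains the geometry of numbers that we need, and in Section~\ref{sec:lifting} we prove Theorem~\ref{thm:A}, in a slightly stronger form, as Theorem~\ref{thm:lifting}.

\section{Preliminaries}\label{sec:prel}

Throughout, $F\subset K$ are totally real number fields and $d=[K:\Q]$. We view $K$ inside $\R^d$ via its real embeddings $\sigma_1,\dots,\sigma_d$ and write $x_i=\sigma_i(x)$. For $A\subset K$, let $A^+$ be the set of totally positive elements of $A$. The different of $K/F$ is $\fd_{K/F}$, and $\fd_F=\fd_{F/\Q}$.

An \emph{$\co_F$-lattice} is a finitely generated $\co_F$-module $L$ spanning a totally positive definite quadratic space $(V,Q)$ over $F$, such that $Q(L)\subset\co_F$. The symmetric bilinear form $B$ with $B(v,v)=Q(v)$ then satisfies $2B(L,L)\subset\co_F$, and $L$ is \emph{classical} if $B(L,L)\subset\co_F$. Quadratic forms correspond to free lattices. We extend $Q$ and $B$ to $L\otimes\ok=L\otimes_{\co_F}\ok$, and $L$ is \emph{universal over $K$} if $Q(L\otimes\ok)\supset\ok^+$.

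A \emph{Euclidean lattice} is a discrete subgroup $\Lambda$ of full rank in a Euclidean space. Its dual is $\Lambda^*$ and its covolume is $\det\Lambda$. For example, $\ok\subset\R^d$ has dual $\fd_K^{-1}$ and covolume $\rd_K^{d/2}$.

\medskip
\noindent\textbf{Convention.} All constants implied by $O(\cdot)$, $\ll$, and $\gg$ without a subscript are absolute. We often use that there are only $e^{O(d)}$ vectors in $\Z^d$ with $\ell^1$-norm $O(d)$. For real $t$ we put $t_+=\max(t,0)$.
\medskip

For a discrete set $A$ let $\vartheta(A)=\sum_{x\in A}e^{-\pi|x|^2}$. Let $X_\Lambda$ be the random vector that equals $x\in\Lambda$ with probability $e^{-\pi|x|^2}/\vartheta(\Lambda)$. Expanding the square on the one hand, and using Poisson summation on the other, we get the standard identities (cf.\ \cite{Ba})
\begin{equation}\label{eq:poisson}
\frac{\vartheta(\Lambda+a)}{\vartheta(\Lambda)}=e^{-\pi|a|^2}\,\E\cosh\big(2\pi\langle X_\Lambda,a\rangle\big)=\E\cos\big(2\pi\langle X_{\Lambda^*},a\rangle\big).
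\end{equation}
Bounding the cosine by $1$, and comparing the terms of second order in $a$, gives respectively
\begin{equation}\label{eq:moments}
\E\langle X_\Lambda,a\rangle^4\ll|a|^4,\qquad \E\langle X_\Lambda,a\rangle^2+\E\langle X_{\Lambda^*},a\rangle^2=\frac{|a|^2}{2\pi}.
\end{equation}
We also need the inequality of Regev and Stephens-Davidowitz \cite[Theorem~2.1]{RS}: \emph{for every Euclidean lattice $\Lambda$ and all vectors $a,c$,}
\begin{equation}\label{eq:RS}
\vartheta(\Lambda+a)^2\,\vartheta(\Lambda+c)^2\le\vartheta(\Lambda)^2\,\vartheta(\Lambda+a+c)\,\vartheta(\Lambda+a-c).
\end{equation}

The following lemma takes the place of \cite[Lemma~4]{KY2}. It is the only step of the proof of Theorem~\ref{thm:A} in which $L$ appears.

\begin{lemma}\label{lem:root}
There is an absolute constant $c_0>0$ with the following property. Let $L$ be an $\co_F$-lattice, let $\beta\in\ok^+$ be represented by $L\otimes\ok$, and let $\emptyset\ne S\subset\{1,\dots,d\}$. Then there is $x\in\ok$ such that the numbers $\eta_i=|x_i|/(\rd_F^2\sqrt{\beta_i})$ satisfy
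\[
\sum_{i=1}^d\eta_i=O(d),\qquad \#\{i\in S:\eta_i\ge c_0\}\ge c_0\#S.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be $L$ with the inner product $\Tr_{F/\Q}2B$. It is a Euclidean lattice in the orthogonal sum $\bigoplus_\tau V_\tau$ of the real completions of $V$, and
\[
\Lambda\subset\Lambda^*=\{w\in V:2B(w,L)\subset\fd_F^{-1}\}.
\]
As in \cite{RS}, take square roots in \eqref{eq:RS}, apply the AM--GM inequality to the right-hand side, and sum over $c\in\Lambda^*/\Lambda$. This gives $\vartheta(\Lambda+a)/\vartheta(\Lambda)\le\vartheta(\Lambda^*+a)/\vartheta(\Lambda^*)$. By \eqref{eq:poisson} we get $\E\langle X_\Lambda,a\rangle^2\le\E\langle X_{\Lambda^*},a\rangle^2$, and so $\E\langle X_{\Lambda^*},a\rangle^2\ge|a|^2/4\pi$ by \eqref{eq:moments}.

Let $Q(v)=\beta$ with $v\in L\otimes\ok$, and put $y=2B(X_{\Lambda^*},v)\in\fd_F^{-1}\ok$. If $\sigma_i$ extends $\tau$, it maps $v$ to a vector $v_i\in V_\tau$ with $|v_i|^2=2\beta_i$, and $y_i=\langle X_{\Lambda^*},v_i\rangle$. Therefore $\E y_i^2\gg\beta_i$ and $\E y_i^4\ll\beta_i^2$.

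To clear the denominator of $y$, let $f=[F:\Q]$ and $\Gamma=(2\rd_F^2)^{-1}\fd_F\subset\R^f$. A nonzero element of $\fd_F^{-2}$ has absolute norm at least $\Delta_F^{-2}$, so all nonzero vectors of $\Gamma^*=2\rd_F^2\,\fd_F^{-2}$ have length at least $2\sqrt f$. By packing, at most $(2j+3)^f$ of them are shorter than $2(j+1)\sqrt f$, whence
\[
\E|X_{\Gamma^*}|^2\le\sum_{j\ge1}(2j+3)^f\cdot4j^2f\,e^{-4\pi j^2f}<\frac1{4\pi}.
\]
By \eqref{eq:moments}, the element $z=2\rd_F^2X_\Gamma\in\fd_F$ satisfies $\E z_i^2\gg\rd_F^4$ and $\E z_i^4\ll\rd_F^8$.

Take $y$ and $z$ independent and let $x=yz\in\ok$. Then $\E\eta_i^2\gg1$ and $\E\eta_i^4\ll1$. By the Paley--Zygmund inequality, there is an absolute $c_0>0$ such that each event $\eta_i\ge c_0$ has probability at least $2c_0$. So the second required property holds with probability at least $c_0$. By Markov's inequality, the first one fails with probability less than $c_0$ if its implied constant is large enough.
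\end{proof}

\section{Unramified extensions}\label{sec:unram}

We begin with the construction. It combines the classical transfer of quadratic forms by the trace with the subtraction of squares from \cite[Section~3]{KY2}.

\begin{theorem}\label{thm:different}
For all totally real number fields $F\subset K$, there is a free classical $\co_F$-lattice $L$ such that $L\otimes\ok$ represents all totally positive elements of $\fd_{K/F}$.
\end{theorem}

\begin{proof}
Write $\fd=\fd_{K/F}$ and $\Tr=\Tr_{K/F}$. For $\alpha\in\fd^+$, let $L_\alpha$ be the $\co_F$-module $\fd^{-1}$ with $B(x,y)=\Tr(\alpha xy)$. This form is totally positive definite, and $L_\alpha$ is classical because $\alpha xy\in\fd^{-1}$.

We claim that $L_\alpha\otimes\ok$ represents $\alpha$. The $\co_F$-module $\ok$ is projective, and the trace identifies its dual with $\fd^{-1}$. Hence there are finitely many $a_j\in\ok$ and $b_j\in\fd^{-1}$ such that
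\[
x=\sum_j\Tr(b_jx)a_j\qquad\text{for all }x\in K.
\]
Writing the trace as a sum of embeddings and using their linear independence, we obtain $\sum_jb_ja_j=1$. For $v=\sum_jb_j\otimes a_j\in L_\alpha\otimes\ok$ we therefore have
\[
Q(v)=\sum_ia_i\sum_j\Tr(\alpha b_ib_j)a_j=\sum_ia_i\alpha b_i=\alpha.
\]

Now fix $\delta\in\fd^+$. If $\gamma\in\fd^+$ has $\Nr_{K/\Q}(\gamma)>\Nr_{K/\Q}(\delta)\Delta_K$, then Minkowski's theorem gives a nonzero $x\in\ok$ with $\gamma-\delta x^2\in\fd^+$. Such a subtraction lowers the absolute trace, so it can be repeated only finitely many times. The elements of $\fd^+$ of norm at most $\Nr_{K/\Q}(\delta)\Delta_K$ form finitely many classes modulo squares of units; let $\mathcal A$ be a set of representatives. The Pythagoras number $P$ of $\ok$ is finite \cite[Corollary~3.3]{KY1}, so each element of $\fd^+$ has the form
\[
\alpha x^2+\delta y_1^2+\dots+\delta y_P^2\qquad(\alpha\in\mathcal A,\ \ x,y_j\in\ok).
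\]
It is therefore represented over $\ok$ by the orthogonal sum of the lattices $L_\alpha$, $\alpha\in\mathcal A$, and $P$ copies of $L_\delta$. The orthogonal sum of $h_F$ copies of this lattice, where $h_F$ is the class number, has trivial Steinitz class and so is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $K/F$ is unramified, then $\fd_{K/F}=\ok$ and Theorem~\ref{thm:different} applies. By the Golod--Shafarevich theorem in the form given in \cite{Ro}, \emph{a real quadratic field with at least eight ramified primes has an infinite class field tower}. The layers of this tower are totally real and unramified over $F$.
\end{proof}

Note that the real quadratic fields with fewer than eight ramified primes have density zero.

Theorem~\ref{thm:different} also limits possible improvements of Theorem~\ref{thm:A}. For a prime $p\ge5$, the field $K=\Q(\zeta_p+\zeta_p^{-1})$ has $p\in\fd_K$ and $\rd_K=p^{(p-3)/(p-1)}$. Taking $F=\Q$ and $m=p$, we see that the exponent of $m$ must be at least $1$. The same holds for the exponent of $\rd_F$, as $\rd_K\ge\rd_F$.

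\section{Lattice points in boxes}\label{sec:boxes}

In this section $\Lambda\subset\R^d$ is a Euclidean lattice. We compare vectors coordinatewise, identify $u\in\R$ with $(u,\dots,u)$, and write $1_S$ for the indicator vector of $S\subset\{1,\dots,d\}$. For $D\in\R^d$ let $\deg D=\sum_iD_i$, let $\Pi(D)=\{x:|x_i|\le e^{D_i}\text{ for all }i\}$, and put
\[
h(D)=\log\#\big(\Lambda\cap\Pi(D)\big),\qquad h^*(D)=\log\#\big(\Lambda^*\cap\Pi(-D)\big).
\]
The \emph{$D$-cell} with \emph{index} $n\in\Z^d$ is $\prod_i[n_ie^{D_i},(n_i+1)e^{D_i})$.

The next lemma is standard; its part (c) is a version of the Riemann--Roch theorem of \cite{GS}.

\begin{lemma}\label{lem:box}
Let $D,D'\in\R^d$.
\begin{enumerate}
\item[(a)] If $D\le D'$ and $\Lambda\cap\Pi(D')$ meets exactly $N$ of the $D$-cells, then
\[
\log N-O(d)\le h(D')-h(D)\le\log N.
\]
\item[(b)] Both $h(D')-h(D)$ and $h^*(D)-h^*(D')$ are at most $\sum_i(D_i'-D_i)_++O(d)$.
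\item[(c)] $h(D)-h^*(D)=\deg D-\log\det\Lambda+O(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of one $D$-cell differ by an element of $\Pi(D)$, so a cell contains at most $e^{h(D)}$ lattice points. This proves the upper bound in (a). As $N\le4^de^{\deg(D'-D)}$ in that setting, (b) follows after replacing $D'$ by $\max(D,D')$; for $h^*$ we argue in the same way with $\Lambda^*$.

For the lower bound in (a), select at least $4^{-d}N$ of the $N$ cells with indices congruent modulo $4$, and a point of $\Lambda\cap\Pi(D')$ in each. The translates of $\Lambda\cap\Pi(D)$ by these points are disjoint and lie in $\Pi(D'+\log2)$. It remains to apply (b).

In (c) we can rescale the coordinates so that $D=0$. Summing over cells gives $e^{h(0)-\pi d}\le\vartheta(\Lambda)\le3^de^{h(0)}$, and similarly for $\Lambda^*$. By Poisson summation, $\vartheta(\Lambda)\det\Lambda=\vartheta(\Lambda^*)$.
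\end{proof}

\begin{definition}
Let $u\in\R$ and $\mu\ge1$. We say that $\Lambda$ is \emph{$\mu$-dense at $u$} if $h^*(u)-h^*(u+\mu)\le3d$.
\end{definition}

By Lemma~\ref{lem:box}, such a lattice meets a proportion $e^{-O(d)}$ of the $u$-cells in $\Pi(u+\mu)$. We first show that it contains positive vectors whose coordinates have prescribed orders of magnitude.

\begin{lemma}\label{lem:positive}
Let $u\ge0$ and $k\ge1$. Assume that $\Lambda$ contains $(1,\dots,1)$ and is $5k$-dense at $u$. For every $D$ with $u+3k\le D\le u+4k$ there is $\alpha\in\Lambda$ such that
\[
\alpha_i>e^{D_i}\text{ for all }i,\qquad\sum_i(\log\alpha_i-D_i)=O(d).
\]
\end{lemma}

\begin{proof}
Among the $\alpha\in\Lambda$ for which all $t_i=\alpha_ie^{-D_i}-1$ are positive, choose one that minimizes
\[
\Psi(\alpha)=\sum_i\Big(\sqrt{t_i}+\frac1{t_i}\Big).
\]
A constant integer vector with entries between $2e^{u+4k}$ and $3e^{u+4k}$ has $1\le t_i\le3e^k$. As $\Lambda$ is discrete, the minimum exists, and $\Psi(\alpha)\le3e^{k/2}d$. In particular,
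\begin{equation}\label{eq:tails}
\sum_i(\log t_i-k)_+\le2e^{-k/2}\Psi(\alpha)\le6d,\qquad\sum_i(-\log t_i-k)_+\le e^{-k}\Psi(\alpha)\le3d.
\end{equation}
Let $I=\{i:t_i\ge9\}$. It suffices to show that $k\#I=O(d)$, for then
\[
\sum_i(\log\alpha_i-D_i)=\sum_i\log(1+t_i)\le d\log10+k\#I+6d=O(d).
\]

Put $E_i=D_i+\log t_i$, and define $D^-\le D^+$ by
\[
D_i^-=E_i-k,\quad D_i^+=E_i-1\quad(i\in I),\qquad D_i^-=D_i^+=E_i-2k\quad(i\notin I).
\]
Let $x\in\Lambda\cap\Pi(D^+)$ and $\theta_i=x_ie^{-E_i}$, so that $|\theta_i|\le\frac12$. Passing from $\alpha$ to $\alpha\pm x$ replaces $t_i$ by $t_i(1\pm\theta_i)$. For $|\theta|\le\frac12$ we have $\sqrt{1+\theta}+\sqrt{1-\theta}\le2-\theta^2/4$ and $(1+\theta)^{-1}+(1-\theta)^{-1}\le2+3\theta^2$. Hence
\[
0\le\Psi(\alpha+x)+\Psi(\alpha-x)-2\Psi(\alpha)\le\sum_i\theta_i^2\Big(\frac3{t_i}-\frac{\sqrt{t_i}}4\Big)\le-\frac13\sum_{i\in I}\theta_i^2+3e^{-4k}\Psi(\alpha).
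\]
Thus $\sum_{i\in I}(e^k\theta_i)^2\le27d$, and so the index of the $D^-$-cell containing $x$ has $\ell^1$-norm $O(d)$. By Lemma~\ref{lem:box}(a) we get $h(D^+)-h(D^-)=O(d)$, and then part (c) gives
\[
(k-1)\#I=h^*(D^-)-h^*(D^+)+O(d).
\]
Finally, $u-D_i^-\le-\log t_i-k$ and $D_i^+-(u+5k)\le\log t_i-k$. By \eqref{eq:tails} and Lemma~\ref{lem:box}(b),
\[
h^*(D^-)-h^*(D^+)\le h^*(u)-h^*(u+5k)+O(d)=O(d).\qedhere
\]
\end{proof}

If $\Lambda$ is not dense, then there is a large set of coordinates on which few lattice points can be concentrated.

\begin{lemma}\label{lem:sparse}
Assume that $\Lambda$ is not $\mu$-dense at $u$. Then there is $S\subset\{1,\dots,d\}$ with $\#S\gg d/\mu$ such that
\[
h(u-k+k1_S)-h(u-k)=O(\mu d)\qquad\text{for all real }k\ge0.
\]
\end{lemma}

\begin{proof}
We use the multivalued Sauer--Shelah lemma (see \cite{HL}), which we recall with a proof in the manner of Pajor \cite{Pa}. A \emph{cube} of a finite set $\mathcal F\subset\Z^d$ is a set $S$ of coordinates, possibly empty, together with integers $a_i<b_i$ for $i\in S$, such that the projection of $\mathcal F$ to $\Z^S$ contains $\prod_{i\in S}\{a_i,b_i\}$. Then \emph{$\mathcal F$ has at least $\#\mathcal F$ cubes}. Indeed, slice $\mathcal F$ by the last coordinate and use induction on $d$: a cube that belongs to exactly $t\ge1$ slices gives $1+\binom t2\ge t$ cubes of $\mathcal F$.

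By Lemma~\ref{lem:box}(a), the set $\Lambda^*\cap\Pi(-u)$ meets more than $e^{3d}$ of the $(-u-\mu)$-cells. Among their indices choose a set $\mathcal F$ of more than $2^{-d}e^{3d}$ vectors that are congruent modulo $2$. Each coordinate takes at most $4e^\mu$ values. If $S$ belongs to a cube of $\mathcal F$ of maximal dimension, then
\[
2^{-d}e^{3d}<\#\mathcal F\le2^d(4e^\mu)^{2\#S},
\]
and so $\#S\gg d/\mu$. This cube has $b_i-a_i\ge2$. Subtracting points that correspond to opposite vertices, we obtain for every $s\in\{\pm1\}^S$ a vector $\xi^s\in\Lambda^*$ with
\[
|\xi^s_i|\le2e^{-u}\ \text{ for all }i,\qquad s_i\xi^s_i\ge e^{-u-\mu}\ \text{ for }i\in S.
\]

Take any $z\in[-e^{k-u},e^{k-u}]^S$. If $s$ is a sign vector of $z$, then
\[
|z_i-\xi_i^s|\le\max\big(|z_i|-e^{-u-\mu},\,2e^{-u}\big)\qquad(i\in S).
\]
Repeating this step $\lfloor e^{k+\mu}\rfloor$ times, we find $\xi\in\Lambda^*\cap\Pi(k-u+\mu+1)$ with $|z_i-\xi_i|\le2e^{-u}$ for all $i\in S$.

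Let $D=u-k+k1_S$. Comparing volumes in $\R^S$ shows that $\Lambda^*\cap\Pi(k-u+\mu+1)$ meets at least $(2e^k/5)^{\#S}$ of the $(-D)$-cells. Parts (a) and (b) of Lemma~\ref{lem:box} give
\[
h^*(u-k)-h^*(D)\ge h^*(u-k-\mu-1)-h^*(D)-O(\mu d)\ge k\#S-O(\mu d),
\]
and the lemma follows from part (c).
\end{proof}

\section{Lifting problem}\label{sec:lifting}

We now apply these results to $\Lambda=\ok$. In the following version of Theorem~\ref{thm:A}, the lattice may even depend on the element that it represents.

\begin{theorem}\label{thm:lifting}
Let $F\subset K$ be totally real number fields, $m\in\N$, and $M=m\rd_F^4$. Assume that each element of $m\ok^+$ is represented by $L\otimes\ok$ for some $\co_F$-lattice $L$. Then $\rd_K\le C_\varepsilon M^{2+\varepsilon}$ for every $\varepsilon>0$, where $C_\varepsilon$ is effective and depends only on $\varepsilon$.
\end{theorem}

The main step is the passage to a smaller scale described in the Introduction.

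\begin{prop}\label{prop:halving}
For every $\mu\ge1$ there is $k=k(\mu)\in\N$, depending only on $\mu$, such that the following holds under the assumptions of Theorem~\ref{thm:lifting}. If $\ok$ is $5k$-dense at $u\ge0$, then it is $\mu$-dense at $u'=\frac12(u+\log M)+2k$.
\end{prop}

\begin{proof}
Suppose that the implication fails for some $k\in\N$. We will show that $\log(k+1)=O(\mu^2)$, which proves the proposition.

Let $b=u'-\frac k2=\frac12(u+3k+\log M)$. Lemma~\ref{lem:sparse} gives a set $S$ with
\begin{equation}\label{eq:S}
\#S\gg d/\mu,\qquad h\big(b+\tfrac k21_S\big)-h(b)=O(\mu d).
\end{equation}
By a \emph{pattern} we mean a vector $p\in\{0,1,\dots,k\}^d$ that vanishes outside $S$. For each pattern, Lemma~\ref{lem:positive} with $D=u+3k+p$ provides an element $\alpha\in\ok^+$. Lemma~\ref{lem:root} with $\beta=m\alpha$ then provides a nonzero $x=x(p)\in\ok$. In the notation of these lemmas,
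\[
\log|x_i|=b+\frac{p_i}2+r_i,\qquad\text{where}\quad r_i=\frac{\log\alpha_i-D_i}2+\log\eta_i.
\]
Put $R_i=\lceil(r_i)_+\rceil$ and $J=\{i\in S:\eta_i\ge c_0\}$. Then $\sum_iR_i=O(d)$ and $\#J\ge c_0\#S$, and $r_i\ge\log c_0$ for $i\in J$.

There are only $e^{O(d)}$ possibilities for $(R,J)$. So we can fix a set $\mathcal P$ of at least $(k+1)^{\#S}e^{-O(d)}$ patterns that give the same pair. For $p\in\mathcal P$, the point $x(p)$ lies in $\Pi(b+\frac k21_S+R)$. By \eqref{eq:S} and Lemma~\ref{lem:box}(a),(b), these points meet at most $e^{O(\mu d)}$ of the $b$-cells.

If $p,p'\in\mathcal P$ give points in the same $b$-cell, then for each $i\in J$,
\[
c_0e^{p_i/2}\le e^{-b}|x(p)_i|\le e^{-b}|x(p')_i|+1\le2e^{p_i'/2+R_i}.
\]
By symmetry, $|p_i-p_i'|\le2R_i+O(1)$. Hence the number of $p\in\mathcal P$ that give any one cell is at most
\[
(k+1)^{\#S-\#J}\prod_{i\in J}\big(4R_i+O(1)\big)\le(k+1)^{\#S-\#J}e^{O(d)}.
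\]
Comparing this with the size of $\mathcal P$, we get $(k+1)^{\#J}\le e^{O(\mu d)}$. Since $\#J\gg d/\mu$, it follows that $\log(k+1)=O(\mu^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Let $g=\log\rd_K$. Nonzero elements of $\fd_K^{-1}$ have absolute norm at least $e^{-gd}$, so $h^*(u)=0$ for $u>g$. Let $U(\mu)$ be the least $u_0\ge0$ such that $\ok$ is $\mu$-dense at every $u>u_0$. Then $U(\mu)\le g$ for all $\mu\ge1$, and Proposition~\ref{prop:halving} gives
\[
U(\mu)\le\tfrac12U\big(5k(\mu)\big)+\tfrac12\log M+2k(\mu).
\]
Using this inequality $n$ times, we obtain
\[
U(\mu)\le2^{-n}g+\log M+C(\mu,n),
\]
where $C(\mu,n)$ depends only on $\mu$ and $n$.

Let $u=U(\mu)+1$. Adding up the density inequalities at $u,u+\mu,u+2\mu,\dots$ until $h^*$ vanishes, we get $h^*(u)\le3d(g/\mu+1)$. On the other hand, $h(u)\ge0$, so Lemma~\ref{lem:box}(c) gives $\frac12gd\le ud+h^*(u)+O(d)$. Altogether,
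\[
\Big(\frac12-2^{-n}-\frac3\mu\Big)g\le\log M+C(\mu,n)+O(1).
\]
It remains to choose $n$ and $\mu$ so that the coefficient of $g$ is at least $1/(2+\varepsilon)$.
\end{proof}

For $F=\Q$ we obtain a quantitative form of \cite[Corollaries~8 and~9]{KY2} in which neither the degree nor the number of variables appears.

\begin{cor}
Let $K$ be a totally real number field. If all elements of $m\ok^+$ are sums of squares in $\ok$, or more generally are represented over $\ok$ by positive definite quadratic forms with coefficients in $\Z$, then $m\gg_\varepsilon\rd_K^{1/2-\varepsilon}$.
\end{cor}

Next we record two finiteness statements. The first contains the theorems of \cite{KY2} and \cite{KKL}, and the second has no restriction on the degree.

\begin{cor}\label{cor:finite}
Let $m,n\in\N$ and $\rho\ge1$. Consider the pairs $F\subset K$ of totally real number fields such that $L\otimes\ok$ represents all of $m\ok^+$ for some $\co_F$-lattice $L$.
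\begin{enumerate}
\item[(a)] Only finitely many of them satisfy $\rd_F\le\rho$ and $[K:\Q]\le n$.
\item[(b)] For a fixed $F$, only finitely many of the extensions $K/F$ are Galois with a solvable group of derived length at most $n$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $\rd_K$ is bounded by Theorem~\ref{thm:lifting}. Part (a) follows from Hermite's theorem. Part (b) follows from a theorem of Leshin \cite{Le}: \emph{a number field has only finitely many solvable extensions of bounded derived length and bounded root discriminant.}
\end{proof}

Finally, in suitable towers the sufficient condition of Theorem~\ref{thm:B} is also necessary.

\begin{cor}\label{cor:tower}
Let $K_1\subset K_2\subset\cdots$ be totally real Galois number fields in which each rational prime has bounded ramification index (the bound may depend on the prime). The following are equivalent:
\begin{enumerate}
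\item[(a)] There is $n$ such that every $K_i$ with $i\ge n$ has a universal form defined over $K_n$.
\item[(b)] The extension $K_{i+1}/K_i$ is unramified for all sufficiently large $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:B} shows that (b) implies (a). If (a) holds, then $\rd_{K_i}$ is bounded by Theorem~\ref{thm:lifting}. A prime $p$ that ramifies in a Galois field contributes a factor of at least $\sqrt p$ to its root discriminant, so only finitely many primes ramify in the tower. Their ramification indices are nondecreasing and bounded, hence eventually constant, which gives (b).
\end{proof}

\end{document}
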